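# Minimizing the Weighted Number of Tardy Jobs in $\widetilde O(n+d_{\max}p_{\max})$ Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In the problem $1||\sum w_jU_j$, we sequence $n$ jobs on one machine so that the jobs missing their due dates have least total weight. With a common due date this is Knapsack, which concave $(\max,+)$-convolutions solve in $\widetilde O(n+d_{\max}p_{\max})$ time. Here $d_{\max}$ is the largest due date and $p_{\max}$ is the largest processing time. Hermelin, Molter and Shabtay extended this bound to $d_\#$ different due dates at the price of a factor $d_\#$. Jansen, Schumacher and Wambsganz recently obtained $\widetilde O(n+d_{\max}^2)$ time, and asked whether the Knapsack bound holds with no loss.

We show that it does. For any number of due dates, we solve $1||\sum w_jU_j$ deterministically in time

- $\widetilde O(n+d_{\max}p_{\max})$, and
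- $\widetilde O((n+\mathrm{OPT})\,w_{\max})$,

where $w_{\max}$ is the largest weight and $\mathrm{OPT}$ is the optimal tardy weight. The main step is a structural lemma. In every window of due dates, all jobs outside a small core can be used with much slack only if many jobs of the same length are used with little slack. This tells each entry of the dynamic program which few convolutions it needs. Under $\forall\exists$-SETH, the linear dependence on $d_{\max}$ in the first bound cannot be traded for any polynomial in $p_{\max}$.

## 1 Introduction

An instance of $1||\sum w_jU_j$ consists of $n$ jobs. Job $j$ has a *processing time* $p_j$, a *weight* $w_j$ and a *due date* $d_j$, all positive integers. A single machine runs the jobs one after another from time $0$. A job is *early* if it completes by its due date, and *tardy* otherwise. We seek an order that minimizes the total weight of the tardy jobs, and we denote this minimum by $\mathrm{OPT}$.

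The problem contains Knapsack and Subset Sum, and it appears in Karp's list of NP-complete problems [20]. Its basic algorithm is a dynamic program from 1969.

**Theorem 1** (Lawler and Moore [22])**.** *$1||\sum w_jU_j$ can be solved in $O(nd_{\max})$ time.*

If the table is indexed by tardy weight instead of time, the dynamic program takes $O(n\cdot\mathrm{OPT})$ time after sorting [23]. Both versions make one pass over the table per job. For Knapsack far fewer passes suffice when the numbers are small. This paper addresses the following question:

> Can the same saving be achieved when every job has its own due date?

Throughout, $\widetilde O$ hides factors polylogarithmic in $n$ and in the input numbers.

### 1.1 The single due date case

Suppose that all due dates are equal. Among jobs with the same processing time, the largest weight of $k$ jobs is a concave function of $k$. All these jobs can therefore be added to the table by one concave $(\max,+)$-convolution, in linear time.

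**Theorem 2** (Axiotis and Tzamos [3])**.** *$1|d_j=d|\sum w_jU_j$ can be solved in $\widetilde O(n+d_{\max}p_{\max})$ time.*

Proximity arguments later removed the dependence on the capacity [9, 12, 24]. This led to the $\widetilde O(n+p_{\max}^2)$-time algorithms of Bringmann [5] and Jin [19].

### 1.2 Many due dates

A convolution adds jobs regardless of their order, so it cannot account for due dates that fall between them. Hermelin, Molter and Shabtay [17] therefore treat each of the $d_\#$ due dates separately. Their running times include

$$\widetilde O(n+d_\#d_{\max}^2),\qquad \widetilde O(d_\#n+d_\#d_{\max}p_{\max}),\qquad \widetilde O(d_\#n+d_\#^2d_{\max}w_{\max}).$$

They asked whether $d_\#$ can be removed from the first bound. This was recently answered.

**Theorem 3** (Jansen, Schumacher and Wambsganz [18])**.** *$1||\sum w_jU_j$ can be solved in $\widetilde O(n+d_{\max}^2)$ time.*

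Not every Knapsack bound carries over. A reduction of Abboud et al. [1] excludes $\widetilde O(n+p_{\max}^{O(1)})$ time under $\forall\exists$-SETH, as noted in [8, 18]. Jansen et al. close their paper by asking whether $\widetilde O(n+d_{\max}p_{\max})$ time is possible.

### 1.3 Our results

Our main theorem answers this question.

**Theorem 4.** *$1||\sum w_jU_j$ can be solved deterministically in $\widetilde O(n+d_{\max}p_{\max})$ time.*

Since we may assume $p_{\max}\le d_{\max}$, this contains Theorems 2 and 3. For example, su$\mathrm{}$ppose that $n$, $d_\#$ and $d_{\max}$ have the same order and $p_{\max}=\sqrt n$. Then the general bounds above are all at least quadratic, while Theorem 4 gives $\widetilde O(n^{3/2})$.

The same algorithm speeds up the dynamic program indexed by weight.

**Theorem 5.** *$1||\sum w_jU_j$ can be solved deterministically in $\widetilde O((n+\mathrm{OPT})\,w_{\max})$ time.*

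Both algorithms also return an optimal schedule. A rounding lemma that we need for Theorem 5 settles a further question of [17], namely whether $d_\#^2$ can be lowered to $d_\#$ in their third bound.

**Theorem 6.** *$1||\sum w_jU_j$ can be solved in $\widetilde O(n+d_\#d_{\max}w_{\max})$ time.*

Finally, the reduction of [1] shows that the exponent of $d_{\max}$ in Theorem 4 is best possible.

**Theorem 7.** *Assuming $\forall\exists$-SETH, there are no constants $\varepsilon,c>0$ for which $1||\sum w_jU_j$ can be solved in $\widetilde O(n+d_{\max}^{1-\varepsilon}p_{\max}^{c})$ time.*

We do not claim that the factor $p_{\max}$ is optimal. By Cygan et al. [10], replacing it with $p_{\max}^{1-\varepsilon}$ would give a truly subquadratic algorithm for general $(\max,+)$-convolution. Alman and Vassilevska Williams [2] recently found such an algorithm by algebraic methods. The algorithms of Theorems 4 and 5 are combinatorial and do not use it.

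### 1.4 Further related work

The special case $w_j=p_j$ was first accelerated by Bringmann et al. [7], using divide and conquer over due dates. It can now be solved in time near-linear in the total processing time [13], and in $\widetilde O(n+p_{\max}^3)$ time [21]. The weighted problem is polynomial-time solvable for a fixed number of different processing times [16], but it is W[1]-hard in that parameter [15].

We build on three earlier ideas. Exchanging two sets of equal total size is the standard device behind the proximity results above, and [8] applies it to parallel machines. Ranking items within each size and attaching hints to table entries come from Jin [19], who developed the witness propagation of Deng, Mao and Zhong [11]. We use Jin's subroutine as a black box. The innermost loop of our algorithm is a localized form of the pruning rule of Jansen et al. [18].

## 2 Algorithm Overview

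We derive Theorems 4 and 5 from one problem. It is a version of Knapsack in which the items come in a fixed order and the partial sums must stay above a rising floor.

For a set $X$ of indices, we write $X_j=X\cap\{1,\dots,j\}$ and $a(X)=\sum_{j\in X}a_j$, and likewise for other attributes.

**Definition 8.** An instance of *Staircase Knapsack* consists of integers $1\le u\le t$ and items $1,\dots,n$. Item $j$ has four integer attributes: a *size* $a_j\in[1,u]$, a *value* $v_j\ge0$, a *floor* $f_j\in[0,t]$ and a *threshold* $g_j$. The floors satisfy $f_1\le\dots\le f_n$. A set $X$ *passes test $j$* if

$$a(X_{j-1})\ge f_j+u,\qquad\text{or}\qquad a(X_{j-1})\ge f_j\ \text{ and }\ v(X_{j-1})\ge g_j .$$

The set $X$ is *admissible* if it passes all $n$ tests and $a(X)\le t$. It is *optimal* if it is admissible and no admissible set of the same size has larger value. The task is to compute the optimal value for every attainable size, and to return a corresponding set on request. The instance is *plain* if all thresholds are $0$.

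In a plain instance, test $j$ just says $a(X_{j-1})\ge f_j$. Thresholds are needed only for Theorem 5. In all cases the tests are *monotone*: increasing $a(X_{j-1})$ or $v(X_{j-1})$ cannot make test $j$ fail.

**Lemma 9.** *Staircase Knapsack can be solved deterministically in $\widetilde O((n+t)u)$ time. Plain instances can be solved in $\widetilde O(n+tu)$ time.*

*Proof of Theorem 4.* Set aside the jobs with $p_j>d_j$, which are always tardy. Add $d_{\max}$ dummy jobs with processing time $1$, weight $0$ and due date $d_{\max}$. Any set of early jobs can now be padded to total processing time exactly $d_{\max}$.

Number the jobs by non-increasing due date. By the earliest due date rule, all jobs of a set $X$ can be early if and only if $p(X\setminus X_{j-1})\le d_j$ for every $j$. When $p(X)=d_{\max}$, this condition reads $p(X_{j-1})\ge d_{\max}-d_j$.

It therefore suffices to find an optimal set of size $t$ in the plain instance given by $a_j=p_j$, $v_j=w_j$, $f_j=d_{\max}-d_j$, $u=p_{\max}$ and $t=d_{\max}$. ∎

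We outline the proof of Lemma 9. A partial sum that is $L$ above the floor can ignore the tests until the floor has risen by about $L$. It is tempting to handle all items of that stretch at once, with $u$ concave convolutions of length $O(L)$. This would cost $O(tu)$ for each dyadic value of $L$.

The difficulty is that the items of the stretch may have total size far above $L$. A solution can then leave the floor anywhere in the stretch and pass through many scales before the stretch ends. We must cut the stretch into many shorter pieces, and we cannot afford $u$ convolutions for each piece. Section 3 gives one structural lemma that limits both the number of pieces and the number of sizes that a table entry needs in a piece. Section 4 turns it into an algorithm.

### 2.1 Windows and free items

The *efficiency* of item $j$ is $v_j/a_j$. We may assume that all efficiencies differ. To arrange this, let $M=2n^2u^2$, replace $v_j$ by $Mv_j+ja_j$, and replace $g_j$ by $Mg_j$. The added terms sum to less than $M$, so the tests are unchanged and every new optimal set was optimal before. The new efficiencies $Mv_j/a_j+j$ are distinct because different old efficiencies differ by at least $1/u^2$.

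The *scales* are $u,2u,4u,\dots,L^*$, where $L^*\le 2t$ is the first of these numbers that exceeds $t$. For a scale $L$, an *$L$-window* is an interval $W=[c,c+L)\subseteq[0,L^*)$ with $c$ a multiple of $L$. The items with floor in $W$ form a consecutive range $J_W$.

An item $j\in X$ *starts* at position $a(X_{j-1})$. An item of $X\cap J_W$ is *free* (with respect to $W$) if it starts at $c+2L$ or later, and *bound* otherwise. If $X$ is admissible, its bound items occupy disjoint intervals inside $[c,c+2L+u)$. Hence

$$\text{the bound items of } X\cap J_W \text{ have total size at most } 3L. \tag{1}$$

**Lemma 10.** *Let $X$ be optimal, let $Y^-\subseteq X\cap J_W$ consist of free items, and let $Y^+\subseteq J_W\setminus X$. If $a(Y^+)=a(Y^-)$, then $v(Y^+)\le v(Y^-)$.*

*Proof.* Suppose not. Let $X'=(X\setminus Y^-)\cup Y^+$, and let $i$ be the first item of $Y^-$. We check that $X'$ passes every test $j$.

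- If $j\le i$, then $X'_{j-1}\supseteq X_{j-1}$.
- If $j>i$ and $j\in J_W$, then $a(X'_{j-1})\ge a(X_{i-1})\ge c+2L\ge f_j+u$.
- If $j$ comes after $J_W$, then $X'_{j-1}$ has the same size as $X_{j-1}$ and larger value.

So $X'$ is admissible, which contradicts the optimality of $X$. ∎

## 3 Small Cores via Short Zero Sums

The *class* of a size $q$, and of an item of that size, is the power of two $s$ with $s/2<q\le s$. This section proves the following lemma.

**Lemma 11.** *In $\widetilde O(n+t)$ time one can give every item a* level*, which is either a scale or $0$, so that the following hold for every scale $L$, every $L$-window $W$ and every optimal set $X$.*

1. *Each class $s$ contains $\widetilde O(tu/L+t/s)$ items of level at least $L$.*
2. *The items of $X\cap J_W$ of level below $L$ have total size at most $4L$.*
3. *If $X\cap J_W$ has a free item of size $q$ and level below $L$, then its bound items of size $q$ have total size at least $u$.*

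The levels are obtained by repeatedly removing a core from each window.

**Lemma 12.** *Given an $L$-window $W$ and a set $R\subseteq J_W$, one can compute in $\widetilde O(|R|)$ time a* core *$K\subseteq R$ with $\widetilde O(u+L/s)$ items of each class $s$ and the following property.*

*Let $X$ be optimal with $a(X\cap R)\le 8L$, and suppose that $X$ has a free item of size $q$ in $R\setminus K$. Then, among the items of size $q$ in $X\cap R$, the bound ones have total size at least $u$ and are at least three times as many as the free ones.*

*Proof of Lemma 11.* Go through the scales from largest to smallest. For each $L$-window $W$, let $R$ be the set of items of $J_W$ that have no level yet, and give level $L$ to the core of $R$. Items left at the end get level $0$.

There are at most $2t/L'$ windows of scale $L'$. Summing the core sizes over all $L'\ge L$ gives part 1.

We prove parts 2 and 3 by downward induction on $L$. We have $a(X\cap R)\le8L$. For $L=L^*$ this holds because $a(X)\le t$. For smaller $L$ it follows from part 2 for the $2L$-window containing $W$. So Lemma 12 applies.

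The items of $J_W$ of level below $L$ are exactly those of $R\setminus K$, so part 3 is immediate. Summing over sizes, the free items of $X$ in $R\setminus K$ have at most one third of the total size of the bound items. By (1), $a(X\cap(R\setminus K))\le 3L+L$, which is part 2. ∎

### 3.1 Short zero sums

We need a classical fact, due to Shepherdson [26] (see also [14]).

**Lemma 13.** *Let $S\subseteq\mathbb Z_q$, and let $k$ be an integer with $k|S|\ge q$. Then some nonempty sequence of at most $k$ elements of $S$, with repetitions allowed, sums to $0$.*

*Proof.* Scherk's theorem [25] states that finite subsets $P,Q$ of an abelian group with $P\cap(-Q)=\{0\}$ satisfy $|P+Q|\ge|P|+|Q|-1$. Let $P_i$ be the set of sums of at most $i$ elements of $S$. If the lemma fails, then $|P_1|=|S|+1$ and $P_i\cap(-P_1)=\{0\}$ for all $i<k$. This gives $|P_k|\ge1+k|S|>q$, which is impossible. ∎

### 3.2 Constructing the core

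*Proof of Lemma 12.* For each size, rank the items of $R$ of that size by decreasing value, starting from $1$.

Fix a class $s$ and a power of two $\mu$ with $2\le\mu\le2L/s$. Order the sizes of class $s$ that have at least $\mu$ items in $R$ by decreasing efficiency of their item of rank $\mu$. The first

$$r(s,\mu)=\Big\lceil\frac{2s}{\mu}+\frac{32L}{\mu s}\Big\rceil$$

of these sizes, or all of them if there are fewer, are the *$\mu$-leaders* of the class.

An item of size $q$ and rank $\rho$ belongs to $K$ if

- $\rho\le16u/q$, or
- $q$ is a $\mu$-leader for some $\mu$ with $\rho\le16\mu$.

The first rule selects $O(u)$ items of class $s$. For each of the $O(\log 2L)$ values of $\mu$, the second rule selects at most $16\mu\, r(s,\mu)=O(s+L/s)$ items. Since $s<2u$, the size bound follows. Computing $K$ only requires sorting.

Now let $X$ and $q$ be as in the statement, and let $s$ be the class of $q$. Let $\rho$ be the largest rank of a free item of size $q$ in $X\cap R$. The core contains an initial segment of the ranks of each size, so this item is not in $K$. In particular, $\rho>16u/q\ge16$.

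Applying Lemma 10 to single items shows that all items of size $q$ and rank at most $\rho$ lie in $X$. Hence $\rho q\le8L$, and so $\rho<16L/s$. Choose the power of two $\mu$ with

$$8\mu\le\rho<16\mu .$$

Then $2\le\mu\le2L/s$, and $q$ is not a $\mu$-leader although it has at least $\mu$ items. So class $s$ has exactly $r(s,\mu)$ leaders. The first $\mu$ items of each leader are more efficient than every item of size $q$ and rank above $\mu$.

A leader with more than $\mu/2$ of its first $\mu$ items in $X$ contributes more than $\mu s/4$ to $a(X\cap R)$. There are at most $32L/(\mu s)$ such leaders. Therefore at least $2s/\mu$ leaders have at least $\mu/2$ of their first $\mu$ items outside $X$. These sizes are distinct modulo $q$, because they differ by less than $s/2<q$.

Apply Lemma 13 to their residues with $k=\mu/2$. The resulting sequence uses each size at most $\mu/2$ times. It can therefore be realized by a nonempty set $Y^+\subseteq R\setminus X$ of leaders' items of rank at most $\mu$. Thus $a(Y^+)=mq$ for an integer $m\ge1$. Moreover $mq\le\mu s/2<\mu q$, so $m<\mu$.

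If $X\cap R$ had $m$ free items of size $q$ and rank above $\mu$, they would have the same total size as $Y^+$ and smaller value. This would contradict Lemma 10. So $X\cap R$ has fewer than $2\mu\le\rho/4$ free items of size $q$ in total. It has at least $\rho$ items of size $q$, so more than $3\rho/4$ of them are bound. Their total size exceeds $3\rho q/4>u$. ∎

## 4 Speedup via Hinted Convolutions

We now prove Lemma 9. Our tool is a result of Jin that performs many concave convolutions at once, provided that every table entry knows which few of them it needs.

Let $U$ be a finite set of positive integers. For each $q\in U$, let $\phi_q:\mathbb Z_{\ge0}\to\mathbb Z$ be a concave function with $\phi_q(0)=0$ that can be evaluated in constant time. Let $I$ be an interval of integers. Each $x\in I$ has a number $V[x]\in\mathbb Z\cup\{-\infty\}$ and a *hint set* $S[x]\subseteq U$.

An *extension to $y\in I$* is a pair $(x,k)\in I\times\mathbb Z_{\ge0}^U$ with $x+\sum_q qk_q=y$. Its value is $V[x]+\sum_q\phi_q(k_q)$. It *obeys the hints* if $k_q=0$ for all $q\notin S[x]$.

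**Theorem 14** (Jin [19], where the problem is called HintedKnapsackExtend)**.** *Suppose that all hint sets have at most $b\ge1$ elements. In deterministic $\widetilde O(|I|\,b+|U|)$ time one can compute an extension to every $y\in I$ with the following guarantee. If all maximum-value extensions to $y$ obey the hints, then the computed one has maximum value.*

We may assume that every computed extension obeys the hints, since any other can be replaced by $(y,0)$.

### 4.1 Boxes

For each scale $L$ we partition the item sequence into nonempty consecutive ranges, called *$L$-boxes*. Start from the $2L$-boxes, or from the whole sequence if $L=L^*$. Cut them wherever the $L$-window changes. Then cut each piece greedily into maximal ranges in which the items of level at least $L$ have total size at most $L$.

**Lemma 15.** *The number $N_L$ of $L$-boxes is $\widetilde O\big(\frac tL(1+\frac{u^2}{L})\big)$. Every optimal set $X$ and every $L$-box $B$ satisfy $a(X\cap B)\le5L$.*

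*Proof.* By Lemma 11(1), the items of level at least $L$ have total size $\Sigma_L=\widetilde O(tu^2/L+t)$. In two consecutive ranges of one piece, these items have total size more than $L$. Hence $N_L\le N_{2L}+L^*/L+2\Sigma_L/L$, and unrolling this recurrence gives the first claim. The second follows from Lemma 11(2). ∎

### 4.2 The algorithm

We maintain a table $A[0..t]$. Entry $A[x]$ is either vacant or holds a set of total size $x$. To *offer* a set is to store it at the position given by its size, unless that position already holds a set of at least the same value.

Initially $A[0]$ holds the empty set and all other entries are vacant. We call the following procedure on the $L^*$-boxes in order.

> **Algorithm 1:** $\mathrm{Process}(B,L)$
>
> **Input:** An $L$-box $B\subseteq J_W$, where $W=[c,c+L)$.
>
> 1. *Batch step.* Let $I=[c+2L,\,c+14L]\cap[0,t]$. Compute extensions of the entries in $I$ by items of $B$, without changing $A$.
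> 2. If $L>u$, call $\mathrm{Process}(B',L/2)$ for the $L/2$-boxes $B'\subseteq B$ in order.
> 3. If $L=u$, do the following for each $j\in B$ in order.
>    - Erase the entries that fail test $j$.
>    - *Single steps.* For each $x\in I_j$ in decreasing order, offer $A[x]\cup\{j\}$ if $x+a_j\le t$ and $A[x]$ is not vacant.
> 4. Offer the sets computed in line 1.

It remains to specify the intervals $I_j$ and the batch step.

**Single steps.** By default, $I_j=[f_j,c+7u)$. If the instance is plain and $j$ has level $0$, we shorten this interval. We keep $x$ only if $j$ is among the $\lfloor4u/a_j\rfloor$ most valuable items of

$$\{i\in J_W:\ a_i=a_j,\ \ f_i\le x,\ \ i\text{ has level }0\}. \tag{2}$$

The set (2) grows with $x$, so $I_j$ remains an interval.

**Batch steps.** Let $Y$ be a stored set. Call an item of $Y\cap J_W$ *recorded* if it was added by a single step or by a batch step of scale below $L$. Call a size $q$ *heavy* for $Y$ if the recorded items of size $q$ have total size at least $u$.

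Every bound item of $Y\cap J_W$ is recorded. Indeed, an item added by a batch step for a window $[c',c'+L')\supseteq W$ starts at a position at least $c'+2L'\ge c+2L$.

Let $U$ be the set of sizes that occur in $B$, and let $Q_B\subseteq U$ contain the sizes of the items of $B$ of level at least $L$. We apply Theorem 14 on $I$ with the following data.

- $V[x]=v(A[x])$, or $-\infty$ if $A[x]$ is vacant.
- $S[x]$ consists of $Q_B$ and the sizes in $U$ that are heavy for $A[x]$.
- $\phi_q(k)$ is the total value of the $k$ most valuable items of size $q$ in $B$. Each item beyond the supply counts as $-1-\sum_jv_j$.

We discard computed extensions of negative value. Each remaining extension $(x,k)$ describes a set: $A[x]$ together with the $k_q$ most valuable items of each size $q$ in $B$.

### 4.3 Correctness

The algorithm preserves the following invariant:

$$\text{once items } 1,\dots,j \text{ are handled, every stored set lies in } \{1,\dots,j\} \text{ and passes tests } 1,\dots,j. \tag{3}$$

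For line 3 this is clear. Any set described by an extension in line 1 has size at least $c+2L$ before the box begins. It therefore passes every test of the box.

Fix an optimal set $X$. We say that the table *tracks $X$ at $j$* if $A[a(X_j)]$ holds a set of value at least $v(X_j)$.

**Lemma 16.** *Let $B=\{i+1,\dots,j\}$ be an $L$-box with window $W=[c,c+L)$, and suppose that $a(X_j)\le c+14L$. If the table tracks $X$ at $i$ when $\mathrm{Process}(B,L)$ is called, then it tracks $X$ at $j$ when the call returns.*

*Proof.* We use induction on $L$ and distinguish three cases.

*Case 1: $a(X_i)\ge c+2L$.* Both $a(X_i)$ and $y=a(X_j)$ lie in $I$. Extend the entry at $a(X_i)$ by as many items of each size as $X\cap B$ contains. This is an extension to $y$ of value at least $v(X_j)\ge0$. By Theorem 14, it suffices to show that every maximum-value extension $(x,k)$ to $y$ obeys the hints.

Such an extension has nonnegative value, so it describes a set $Y$ with $a(Y)=a(X_j)$ and $v(Y)\ge v(X_j)$. Let $X'=Y\cup(X\setminus X_j)$. This set passes the tests up to $i$ by (3), the tests of $B$ because $x\ge c+2L$, and all later tests by monotonicity. It has the size of $X$ and at least its value, so it is optimal.

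Suppose that $k_q>0$, and take an item of size $q$ in $Y\cap B$. It is free in $X'$. If its level is at least $L$, then $q\in Q_B$. Otherwise, by Lemma 11(3), the bound items of size $q$ in $X'\cap J_W$ have total size at least $u$. All items of $X'$ after $i$ start at $x$ or later, so these bound items belong to $A[x]$. They are recorded, and hence $q$ is heavy for $A[x]$. Either way, $q\in S[x]$.

*Case 2: $a(X_i)<c+2L$ and $L>u$.* Lemma 15 gives $a(X_j)<c+7L$. Every $L/2$-box in $B$ has a window that starts at some $c'\ge c$, and $c+7L\le c'+14(L/2)$. The induction hypothesis therefore applies to each call in line 2 in turn. Line 4 can only improve entries.

*Case 3: $a(X_i)<c+2L$ and $L=u$.* Again $a(X_j)<c+7u$. Suppose that the table tracks $X$ at $h-1$ for some $h\in B$, and let $x=a(X_{h-1})$. By monotonicity, $A[x]$ passes test $h$ and is not erased. If $h\notin X$, the table then tracks $X$ at $h$. If $h\in X$, it does so provided that $x\in I_h$.

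We have $x\in[f_h,c+7u)$, so only a shortened interval needs checking. Let the instance be plain and let $h$ have level $0$. We claim that $X$ contains every item $h'$ with $a_{h'}=a_h$, $v_{h'}>v_h$ and $f_{h'}\le x$.

Otherwise, replace $h$ by $h'$. If $h'<h$, no partial sum decreases. If $h'>h$, only tests $h+1,\dots,h'$ are affected, and their partial sums remain at least $x\ge f_{h'}$. Either way we obtain a better admissible set of the same size, which is impossible.

By Lemma 11(2), $X\cap J_W$ contains at most $4u/a_h$ items of size $a_h$ and level $0$. Hence $x\in I_h$. ∎

For the $L^*$-boxes the size hypothesis holds because $a(X)\le t$. Initially the table tracks $X$ at $0$, so it finally tracks $X$ at $n$. Together with (3), this shows that the final table holds an optimal set of every attainable size.

### 4.4 Running time

**Lemma 17.** *The algorithm runs in $\widetilde O((n+t)u)$ time, and in $\widetilde O(n+tu)$ time on plain instances.*

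*Proof.* *Stored sets.* A set is represented by its value, a pointer to the set it extends, and a description of the step that created it. For every scale it also carries a persistent search tree with the recorded total of each size, and a persistent list of heavy sizes. These are labelled with their window and count as empty once that window has passed. A step that adds items of $b$ different sizes creates the new representation in $\widetilde O(b+1)$ time. The set itself can be recovered by following the pointers.

*Batch steps.* Let $x\in I$ and $Y=A[x]$. By (3), the first item of $Y\cap J_W$ starts at $c$ or later. So $a(Y\cap J_W)\le14L$, and $Y$ has at most $14L/u$ heavy sizes. There are also only $u$ sizes in all. Writing $m_L=\min\{u,L/u\}$, the batch step for $B$ costs

$$\widetilde O\big(|B|+L\,m_L+L\,|Q_B|\big).$$

Sum this over all $L$-boxes. The first term gives $\widetilde O(n)$. By Lemma 15, the second gives

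$$\widetilde O(N_L\,L\,m_L)=\widetilde O\big(t\,(1+u^2/L)\,m_L\big)=\widetilde O(tu).$$

For the third term, we split $Q_B$ by class. The classes $s<L/u$ together contain at most $m_L$ sizes, so the previous estimate covers them. Each class $s\ge L/u$ has $\widetilde O(tu/L)$ items of level at least $L$, by Lemma 11(1). Each such item lies in one $L$-box, so these classes also cost $\widetilde O(tu)$. Since there are $O(\log 2t)$ scales, all batch steps take $\widetilde O(n+tu)$ time.

*Erasures.* A position below the current floor is never written again, so clearing such positions takes $O(n+t)$ time in total. Checking a threshold takes $O(u)$ time per item, and is unnecessary in a plain instance.

*Single steps.* In general there are at most $7un$ single steps. Suppose that the instance is plain. By Lemma 11(1) with $L=u$, only $\widetilde O(t)$ items have positive level, and they account for $\widetilde O(tu)$ steps. For a fixed window, position $x$ and size $q$, at most $4u/q$ items $j$ of level $0$ have $x\in I_j$. These items account for at most

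$$\frac{L^*}{u}\cdot7u\cdot\sum_{q=1}^u\frac{4u}{q}=\widetilde O(tu)$$

steps.

To compute the shortened intervals, scan the items of level $0$ of each window and size $q$ in order, keeping the best $\lfloor4u/q\rfloor$ in a heap. If the arrival of item $i$ evicts item $j$, then $I_j=[f_j,f_i)$. This takes $\widetilde O(n)$ time. ∎

Lemmas 16 and 17 prove Lemma 9, and with it Theorem 4.

## 5 Further Speedups for Small Weights

We next prove Theorems 5 and 6. In this section the jobs are numbered by non-decreasing due date.

Let $\delta_0=0$ and $\delta_h=p_1+\dots+p_h-d_h$. Call $Z\subseteq\{1,\dots,i\}$ an *$i$-cover* if $p(Z_h)\ge\delta_h$ for all $h\le i$. The jobs outside $Z$ can all be early exactly when $Z$ is an $n$-cover. Let $\mathrm{OPT}_i$ be the least weight of an $i$-cover, so that $\mathrm{OPT}=\mathrm{OPT}_n$.

### 5.1 Fractional covers

Let $\mathrm{LP}_i\le\mathrm{OPT}_i$ be the optimum of the relaxation in which a fraction $y_j\in[0,1]$ of each job may be chosen. For the rest of this section, put

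$$u=\lceil w_{\max}(3+\ln(w_{\max}p_{\max}))\rceil=\widetilde O(w_{\max}).$$

In [17] the gap of the relaxation is bounded by $d_\#w_{\max}$. We need a bound that is independent of $d_\#$.

**Lemma 18.** *In $\widetilde O(n)$ time one can compute integers $0=f_1\le\dots\le f_{n+1}$ such that $f_{i+1}\le\mathrm{LP}_i\le\mathrm{OPT}_i\le f_{i+1}+u$ for all $i$. For any given $i$, an $i$-cover of weight at most $f_{i+1}+u$ can be found in $\widetilde O(n)$ time.*

*Proof.* We use the classical greedy algorithm. Start with $y=0$. In stage $i$, while $\sum_{j\le i}p_jy_j<\delta_i$, raise $y_j$ for a job $j\le i$ that has least ratio $w_j/p_j$ among those with $y_j<1$.

After stage $i$, the vector $y$ attains $\mathrm{LP}_i$. To see this, cut the jobs into unit pieces. The sets of pieces that can be early form a matroid. The algorithm maintains a maximum-weight independent set by deleting a lightest element of each circuit that arises.

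With a heap, all stages together take $\widetilde O(n)$ time and make $O(n)$ changes to $y$. After stage $i$, set

$$f_{i+1}=\Big\lfloor\frac1n\sum_j\lfloor nw_jy_j\rfloor\Big\rfloor .$$

These numbers are non-decreasing, and $\mathrm{LP}_i-2\le f_{i+1}\le\mathrm{LP}_i$.

It remains to round $y$. Let $j_1<\dots<j_m$ be its fractional jobs, and let $e_k=w_{j_k}/p_{j_k}$. We have $e_1\ge\dots\ge e_m$, because $j_k$ was available whenever $j_{k+1}$ was raised.

Round these jobs in order, and let $\sigma_k$ be the net processing time gained in the first $k$ roundings, with $\sigma_0=0$. Round $j_k$ down if $\sigma_{k-1}\ge p_{j_k}y_{j_k}$, and up otherwise. Then $\sigma_k\ge0$ for all $k$, so the result is an $i$-cover.

Rounding down decreases $\sigma$, and rounding up leaves $\sigma_k<p_{j_k}$. By induction, $\sigma_k\le w_{\max}/e_k$. With $e_{m+1}=0$, the weight therefore grows by

$$\sum_{k=1}^m e_k(\sigma_k-\sigma_{k-1})=\sum_{k=1}^m(e_k-e_{k+1})\,\sigma_k\le w_{\max}\sum_{k=1}^m\Big(1-\frac{e_{k+1}}{e_k}\Big)\le w_{\max}\Big(1+\ln\frac{e_1}{e_m}\Big).$$

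Since $e_1/e_m\le w_{\max}p_{\max}$, this is at most $u-2$. ∎

### 5.2 Exchanging the roles of weight and time

*Proof of Theorem 5.* If $\mathrm{OPT}\le w_{\max}$, the classical dynamic program restricted to tardy weights up to $w_{\max}$ finds an optimal schedule in $\widetilde O(nw_{\max})$ time. We run it first, and may then assume $\mathrm{OPT}>w_{\max}$.

Form the Staircase Knapsack instance with sizes $a_j=w_j$, values $v_j=p_j$, thresholds $g_j=\delta_{j-1}$, the floors of Lemma 18, and $t=f_{n+1}+u$. Then $\mathrm{OPT}\le t=\widetilde O(\mathrm{OPT})$. By Lemma 9, we can find within the claimed time an admissible set $Z$ of least weight subject to $p(Z)\ge\delta_n$.

An optimal $n$-cover $Z^*$ is such an admissible set, since $w(Z^*_{j-1})\ge\mathrm{OPT}_{j-1}\ge f_j$ and $p(Z^*_{j-1})\ge g_j$ for all $j$. Hence $w(Z)\le\mathrm{OPT}$.

If $Z$ is an $n$-cover, we are done. Otherwise let $h<n$ be the last index with $p(Z_h)<\delta_h$. As $Z$ passes test $h+1$, we have $w(Z_h)\ge f_{h+1}+u$. Replace $Z_h$ by the $h$-cover of Lemma 18. The weight does not increase, and the constraints up to $h$ now hold. The later constraints still hold because $p(Z_h)$ has increased. The result is an optimal $n$-cover. ∎

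### 5.3 Using nearly concave solution vectors

*Proof of Theorem 6.* The *solution vector* of a job set lists, for each $k$ up to its largest due date, the largest weight of an early subset of processing time at most $k$. The algorithm of [17] computes this vector for each group of jobs with a common due date, and then combines the groups with $d_\#-1$ convolutions. As shown there, the first part takes $\widetilde O(n+d_\#d_{\max}w_{\max})$ time using [4]. Every vector that is convolved is the solution vector of some job set.

Entry $k$ of such a vector is the optimal early weight for the due dates $\min\{d_j,k\}$. The corresponding fractional optimum is a concave function of $k$. By Lemma 18, it exceeds the entry by at most $u$.

Bringmann and Cassis [6] compute the $(\max,+)$-convolution of two integer vectors of length at most $N$, each within $\Delta\ge1$ of a concave function, in $\widetilde O(N\Delta)$ time. Each convolution therefore takes $\widetilde O(d_{\max}w_{\max})$ time. ∎

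## 6 Lower Bounds

The hypothesis $\forall\exists$-SETH [1] concerns $k$-CNF formulas on $m$ variables in which the first $\lceil\alpha m\rceil$ variables are universally quantified and the rest existentially. It asserts that no $\alpha\in(0,1)$ and $\varepsilon>0$ allow such formulas to be evaluated in $O(2^{(1-\varepsilon)m})$ time for every $k$.

**Theorem 19** (Abboud et al. [1])**.** *Assume $\forall\exists$-SETH and let $\gamma,\eta>0$. Given $N$ Subset Sum instances, each with $O(N^\eta)$ numbers and target $O(N^\gamma)$, one cannot decide in $\widetilde O(N^{1+\gamma-\eta})$ time whether all of them are solvable.*

*Proof of Theorem 7.* We follow the reduction of [1]. Let the targets be $t_1,\dots,t_N$. For each number $x\le t_i$ of instance $i$, create a job with processing time $x$, weight $(N-i+1)x$ and due date $t_1+\dots+t_i$.

Given a schedule, let $E_i$ be the processing time of the early jobs from the first $i$ instances. The early weight equals $\sum_iE_i$, and $E_i\le t_1+\dots+t_i$. All these inequalities can be tight together exactly when every instance is solvable.

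Suppose that the claimed algorithm exists, with $\varepsilon\le1$. Put $\gamma=\varepsilon/(c+1)$ and $\eta=\gamma/2$. Then $n=O(N^{1+\eta})$ and

$$d_{\max}^{1-\varepsilon}p_{\max}^c=O\big(N^{(1+\gamma)(1-\varepsilon)+c\gamma}\big)=O(N).$$

The total time is $\widetilde O(N^{1+\gamma-\eta})$, which contradicts Theorem 19. ∎

## 7 Conclusion

Up to logarithmic factors, the $\widetilde O(n+d_{\max}p_{\max})$ bound for Knapsack holds for arbitrary due dates. A similar bound holds in terms of weights. Since general $(\max,+)$-convolution is now known to be truly subquadratic [2], the next question is:

> Can $1||\sum w_jU_j$ be solved in $\widetilde O(n+d_{\max}p_{\max}^{1-\varepsilon})$ time for some $\varepsilon>0$?

Two other bounds remain out of our reach. One is $\widetilde O(n+d_{\max}w_{\max})$, which would remove the last factor $d_\#$ from Theorem 6. The other is $\widetilde O(np_{\max})$, which would match the lower bound of [1].
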